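\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\M}{\mathcal M}
\newcommand{\cp}{\mathfrak c_p}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\ip}[1]{\langle#1\rangle}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Absolutely bounded projections]{Absolutely bounded projections onto $L^p$-Bergman spaces of Stein manifolds}
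\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
For $n\ge2$ and $1\le p<1+\frac1n$, we construct an absolutely bounded projection onto the $L^p$-Bergman space of every pseudoconvex domain in $\C^n$, with a bound depending only on $n$ and $p$. The construction works on every $n$-dimensional Stein manifold, for sections of any line bundle with any plurisubharmonic weight, and in this generality the exponent $1+\frac1n$ is sharp. As an application, the Bergman spaces of bounded pseudoconvex domains are isomorphic to $\ell^p$ in this range.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Substitutes for the Bergman projection}
Let $A^p(\Omega)$ be the space of holomorphic functions in $L^p(\Omega)$, where $\Omega\subset\C^n$ is a domain. A bounded operator $P:L^p(\Omega)\to A^p(\Omega)$ is given by a kernel $R(z,w)$. It is \emph{absolutely bounded} if the operator with kernel $|R(z,w)|$ is also bounded on $L^p(\Omega)$. For $1<p<\infty$ the Bergman projection has this property on the ball and on strongly pseudoconvex domains (\cite{FR,LS}). On other pseudoconvex domains it can be unbounded for every $p\ne2$; see the survey \cite{Ze}.

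It is therefore natural to look for a different projection, adapted to $p$. This was done by Bers \cite{Be} for integrable automorphic forms in one variable, and by Coifman and Rochberg \cite{CR} on symmetric domains. Chakrabarti and Edholm \cite{CE} introduced the Monomial Basis Projection of a Reinhardt domain. They proved that on monomial polyhedra it is absolutely bounded for all $1<p<\infty$, and used it to describe the dual of $A^p$. Each of these constructions depends on symmetry. The question addressed here is whether pseudoconvexity alone is enough.

\subsection{Notation, definitions and conventions}
\begin{enumerate}
\item Throughout, $n\ge2$, $1\le p<\infty$, and $q$ is conjugate to $p$. Lebesgue measure is $d\lambda$, and psh stands for plurisubharmonic.
\item Let $E$ be a holomorphic line bundle on a complex manifold $X$. A \emph{weight} $\varphi$ consists of a function for each chart and local frame of $E$, such that for sections $f$ the measure $|f|^pe^{-\varphi}d\lambda$ is independent of these choices. It is \emph{psh} if the local functions are psh. The total mass of this measure is $\norm f^p$; this defines $L^p(X,E,\varphi)$ and its holomorphic subspace $A^p(X,E,\varphi)$. For a domain in $\C^n$ with $E$ trivial and $\varphi=0$ we recover $A^p(\Omega)$.
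\item For $P:L^p\to A^p$, let $\norm P_+$ be the norm of the operator with kernel $|R|$. This operator sends $|f|$ to $\sup_{|g|\le|f|}|Pg|$. Hence $\norm P_+$ is the least $C$ such that, for all finite families,
\begin{equation}\label{eq-regular}
\big\|\max_i|Pf_i|\big\|\le C\big\|\max_i|f_i|\big\|.
\end{equation}
\item We let $\cp(X,E,\varphi)\in[0,\infty]$ be the infimum of $\norm P_+$ over all projections of $L^p$ onto $A^p$. For a domain we write $\cp(\Omega)$.
\end{enumerate}

\subsection{The critical exponent}
\begin{theorem}\label{thm-main}
Let $1\le p<1+\frac1n$. There is a constant $C(n,p)$ such that
\[
\cp(X,E,\varphi)\le C(n,p)
\]
for every Stein manifold $X$ of dimension $n$, every line bundle $E$ and every psh weight $\varphi$. In particular, for every pseudoconvex domain $\Omega\subset\C^n$ there is an absolutely bounded projection of $L^p(\Omega)$ onto $A^p(\Omega)$.
\end{theorem}

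The range of $p$ cannot be enlarged:

\begin{theorem}\label{thm-sharp}
\begin{enumerate}
\item If $p\ge1+\frac1n$, then $\cp$ is unbounded on the class of connected $n$-dimensional Stein manifolds with line bundles and smooth psh weights.
\item If $p>1+\frac1n$, then $\cp(\Omega)$ is unbounded on the class of bounded pseudoconvex domains in $\C^{2n+3}$.
\end{enumerate}
In either case a disjoint union of examples admits no absolutely bounded projection. Thus for every $p>1$, some bounded pseudoconvex open set admits none.
\end{theorem}

Theorem \ref{thm-main} has the following consequences. The first is due to Lindenstrauss and Pełczyński \cite{LP} for the disc.

\begin{corollary}\label{cor-lp}
Let $\Omega\subset\C^n$ be pseudoconvex and $1\le p<1+\frac1n$.
\begin{enumerate}
\item If $A^p(\Omega)$ is infinite dimensional, it is isomorphic to $\ell^p$. It therefore has an unconditional basis, and its dual is isomorphic to $\ell^q$.
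\item For a Banach space $B$ and a closed subspace $B_0$, every $F\in A^p(\Omega;B/B_0)$ lifts to some $\tilde F\in A^p(\Omega;B)$ with $\|\tilde F\|\le C(n,p)\norm F$.
\end{enumerate}
\end{corollary}

Unlike the projection of \cite{CE}, ours is not explicit. We also leave two questions unanswered. For unweighted domains in $\C^n$, the theorems show that the critical exponent exceeds $1$ by a quantity comparable to $1/n$, but do not determine it. If only boundedness is required, Section \ref{sec-orth} gives projections for all $1\le p\le2$ when $n\le6$, but misses an interval of $p$ when $n\ge7$.

\subsection{The method}
Section \ref{sec-compact} reduces Theorem \ref{thm-main} to a uniform estimate on compact Kähler manifolds with $\Ric\ge-\omega$, for a line bundle of curvature $m\omega$ with $m=2/p$. Integrable kernels are known when $m$ is large in terms of the geometry (see \cite{LZ} and \cite[Chapter 7]{Ko}). Here $m\le2$, and neither the curvature tensor nor the injectivity radius is controlled.

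We pass from Hörmander's $L^2$-estimate to an $L^1$-estimate by multiplying two integrable weights. One has a Lipschitz logarithm, and comes from a sharp bound on volume growth (Section \ref{sec-volume}). The other has a quasi-psh logarithm (Sections \ref{sec-skoda} and \ref{sec-major}). In Section \ref{sec-proj}, the lifting property of $L^1$ turns the estimates in all degrees into a linear projection. Theorem \ref{thm-sharp} is proved in Section \ref{sec-ball}, and Corollary \ref{cor-lp} in Section \ref{sec-dual}.

\section{Reduction to compact manifolds}\label{sec-compact}

\begin{definition}
An \emph{$m$-polarized manifold}, $m>0$, is a compact connected Kähler manifold $(X,\omega)$ of dimension $n$ with $\Ric\omega\ge-\omega$, together with a Hermitian line bundle $(E,e^{-\psi})$ of curvature $\ddb\psi=m\omega$. Integrals are taken with respect to $dV=\omega^n$.
\end{definition}

\begin{theorem}\label{thm-compact}
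Let $m>\frac{2n}{n+1}$ and $1\le p\le\frac32$. On every $m$-polarized manifold there is a projection $P$ of $L^p(X,E)$ onto $H^0(X,E)$ with $\norm P_+\le C(n,m,p)$.
\end{theorem}

To deduce Theorem \ref{thm-main} we need to take limits.

\begin{lemma}\label{lem-limit}
Let $X_k\subset X$ be open sets which eventually contain each compact set. Let $\varphi_k\ge\varphi$ be weights on $X_k$, locally uniformly bounded above and converging to $\varphi$ a.e. Suppose $P_k:L^p(X_k,E,\varphi_k)\to A^p(X_k,E,\varphi_k)$ satisfy $\norm{P_k}_+\le C$. Then the locally uniform limit $Pf=\lim P_k(f|_{X_k})$ along a free ultrafilter defines an operator $L^p(X,E,\varphi)\to A^p(X,E,\varphi)$ with $\norm P_+\le C$.
\end{lemma}
\begin{proof}
The limit exists by Montel's theorem, and \eqref{eq-regular} persists by Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}, assuming Theorem \ref{thm-compact}]
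We may take $X$ connected. On relatively compact sets, $\varphi$ is a decreasing limit of smooth strictly psh weights. So let $K$ be a compact subset of a Runge domain $X_0\Subset X$, and let $\varphi'$ be such a weight on $X_0$. By Lemma \ref{lem-limit}, it suffices to find an open set $K\subset X'\Subset X_0$ and an operator $P:L^p(X',E,\varphi')\to A^p(X',E,\varphi')$ with $\norm P_+\le C(n,p)$ which fixes the sections holomorphic on $X$.

By \cite[Theorem 1.8]{DLS}, there are a projective $n$-fold $Z$ and an ample divisor $D$ such that $X_0$ is a Runge domain in $Z\setminus D$ and $E|_{X_0}$ extends to a line bundle $E$ on $Z$. Let $W\Subset X_0$ be a neighborhood of the hull of $K$. Choose regular functions $g_j$ on $Z\setminus D$ such that $\rho=\log\sum|g_j|^2$ is negative on $K$ and exceeds $1$ outside $W$. Replace $D$ by a very ample multiple with $g_j\in H^0(Z,\mathcal O(D))$, and adjoin small multiples of a basis of this space. Then $e^{-\rho}$ is a smooth positively curved metric on $\mathcal O(D)$. Put $X'=\{\rho<0\}$.

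Let $\chi$ be smooth and convex, vanishing exactly on $(-\infty,0]$, with slope $1$ on $[\frac12,\infty)$. Extend $\varphi'|_{\overline W}$ smoothly to $Z$. For large $k$ the bundle $E_k=E(kD)$ is ample, and $\varphi_k=\varphi'+\frac{kp}2\chi(\rho)$ is a smooth psh weight for it. The Aubin--Yau theorem \cite{Ya} gives a metric $e^{-\psi}$ on $E_k$ with
\[
\omega=\tfrac p2\ddb\psi>0,\qquad \omega^n=e^{p\psi/2-\varphi_k}d\lambda .
\]
Then $\Ric\omega=-\omega+\ddb\varphi_k\ge-\omega$. So $Z$ is $m$-polarized with $m=\frac2p>\frac{2n}{n+1}$, and its $L^p$-norm is the one defined by $\varphi_k$.

Let $P_k$ be given by Theorem \ref{thm-compact}. Apply Lemma \ref{lem-limit} on $X'$ to the operators $f\mapsto P_k(1_{X'}f)|_{X'}$, and call the limit $P$. If $f$ is an algebraic section on $Z\setminus D$, then $P_kf=f$ for large $k$, and the $\varphi_k$-norm of $1_{Z\setminus X'}f$ tends to $0$. Hence $Pf=f$. By the Runge property, such sections approximate those holomorphic on $X$ uniformly on $\overline W$.
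\end{proof}

\section{Analysis on polarized manifolds}\label{sec-tools}

Through Section \ref{sec-proj}, $X$ is $m$-polarized. Constants depend on $n$, $m$, $p$ and the numerical parameters of each statement, but never on $X$. A function $w$ is \emph{$\beta\omega$-psh} if it is quasi-psh with $\ddb w\ge-\beta\omega$. It is then a decreasing limit of smooth $\beta\omega$-psh functions \cite{BK}.

\subsection{Consequences of the Ricci bound}\label{sec-ricci}
We normalize the Riemannian metric so that $|\nabla f|^2=\sum|f_j|^2$ and $\Delta f=\sum f_{j\bar j}$ for real $f$, at a point where $\omega=i\sum dz_j\wedge d\bar z_j$. Write $d_y=d(y,\cdot)$ and $V(y)=|B(y,1)|$. The following facts use only a lower bound for the Ricci curvature (\cite{LY,SC}).
\begin{enumerate}
\item Volumes are locally doubling, and $|B(y,r)|\le Ce^{Cr}V(y)$.
\item For $\frac12\le t\le2$, the kernel of $e^{t\Delta}$ is at most $CV(y)^{-1}e^{-d(y,z)^2/C}$, and at least $1/(CV(y))$ when $d(y,z)\le1$. If $g\ge0$ and $d(y,z)\le2$, then $e^\Delta g(y)\le Ce^{2\Delta}g(z)$.
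\item If $g\ge0$ and $\Delta g\ge-Kg$, then $g(z)\le C\avg_{B(z,1)}g$. This applies to $e^w$ for $\omega$-psh $w$, and to $|s|$ for $s\in H^0(X,E)$.
\item If $|S\cap B(z,1)|\le\eta V(z)$ for all $z$, then the local Sobolev inequality and Hölder's inequality give, for Lipschitz $\zeta$,
\begin{equation}\label{eq-fk}
\int_S\zeta^2\le C\eta^{1/n}\int_X(\zeta^2+|\nabla\zeta|^2).
\end{equation}
\end{enumerate}

Fix a maximal $1$-separated set $\mathcal N\subset X$ and a constant $A=A(n)$ with $\int e^{-Ad_y}\le CV(y)$. The smooth function $\rho_y=\int_1^2e^{t\Delta}d_y\,dt$ satisfies $|\rho_y-d_y|+|\nabla\rho_y|+|\Delta\rho_y|\le C$. For $g\ge0$ set
\[
\M g=\sum_{y\in\mathcal N}e^{-A\rho_y}\avg_{B(y,2)}g .
\]
There is $L=L(n)$ such that $\log\M g$ is $L$-Lipschitz whenever $g\neq0$. A positive function with this property will be called \emph{tame}. For constants $c\ge0$ and tame $b$, the facts above and the convexity of $\log\sum e^{x_j}$ give
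\begin{equation}\label{eq-M}
\begin{gathered}
\int\M g\le C\int g,\qquad \Delta\log(c+\M g)\ge-C,\\
\avg_{B(z,1)}g\le C\M g(z),\qquad b\,e^\Delta g\le C\M(bg).
\end{gathered}
\end{equation}

\subsection{Three tools}
The first is Hörmander's estimate with a Lipschitz perturbation of the weight, in the manner of Agmon and of Berndtsson--Charpentier \cite{BC}.

\begin{lemma}\label{lem-horm}
Let $F$ be a line bundle of curvature $l\omega$, let $w$ be $\beta\omega$-psh, and suppose $\epsilon=l-\beta-1>0$. Let $\psi$ be $\kappa$-Lipschitz with $\kappa<2\sqrt\epsilon$. Every $\dbar$-closed $F$-valued $(0,k)$-form $g\in L^2$, $k\ge1$, equals $\dbar u$ for some $u$ with
\[
\int|u|^2e^{\psi-w}\le(\sqrt\epsilon-\kappa/2)^{-2}\int|g|^2e^{\psi-w}.
\]
\end{lemma}
\begin{proof}
By approximation, assume $w$ and $\psi$ smooth. For the weight $e^{-w}$, the Bochner--Kodaira formula gives $\|(\dbar+\dbar^*)\alpha\|\ge\sqrt\epsilon\norm\alpha$ on $(0,k)$-forms. After conjugation by $e^{\psi/2}$, the corresponding operator for $e^{\psi-w}$ differs from this one by $\frac12(\dbar\psi\wedge{}+(\dbar\psi\wedge{})^*)$, which has norm at most $\kappa/2$. The usual duality argument applies.
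\end{proof}

The second uses integration by parts against mixed Monge--Ampère measures, as in \cite{TW}.

\begin{lemma}\label{lem-env}
Let $\delta>0$, let $f\le0$ be smooth with $\Delta f\le K$, and let $\psi$ be Lipschitz with $|\nabla\psi|^2\le2\delta$. There is a bounded $\delta\omega$-psh function $\phi\le f$ with
\[
\int(e^{-\phi}-1)e^\psi\le C\int(e^{-f}-1)e^\psi .
\]
\end{lemma}
\begin{proof}
Let $\phi$ be the largest $\delta\omega$-psh minorant of $f$, and put $\omega_0=\delta\omega$, $\omega_1=\omega_0+\ddb\phi$. By \cite{To}, $\phi\in C^{1,1}$ and $\omega_1^n=1_{\{\phi=f\}}(\omega_0+\ddb f)^n$. The form $\omega_0+\ddb f$ is semipositive on $\{\phi=f\}$, so $\omega_1^n\le C1_{\{\phi=f\}}\omega^n$.

Let $\Phi=(e^{-\phi}-1)e^\psi$, $I_k=\int\Phi\,\omega_1^k\wedge\omega_0^{n-k}$ and $S=\omega_1^k\wedge\omega_0^{n-1-k}$. Since $0\le\Phi\le e^{\psi-\phi}$,
\begin{align*}
I_{k+1}-I_k&=\re\int\big(e^{\psi-\phi}\,i\partial\phi\wedge\dbar\phi-\Phi\,i\partial\psi\wedge\dbar\phi\big)\wedge S\\
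&\ge-\frac14\int\Phi\,i\partial\psi\wedge\dbar\psi\wedge S\ge-\frac12I_k .
\end{align*}
Thus $I_0\le2^nI_n$, which gives the assertion.
\end{proof}

The third concerns the heat operator $H=e^{-\Box}$ on $E$-valued $(0,k)$-forms, where $\Box=\dbar\dbar^*+\dbar^*\dbar$. It commutes with $\dbar$ and fixes holomorphic sections.

\begin{lemma}\label{lem-heat}
We have $|Hg|\le Ce^\Delta|g|$. If $\log b$ is $K$-Lipschitz, then $H$ and $\dbar H$ have norm at most $C$ on $L^1(b\,dV)$ and on $L^2(b\,dV)$.
\end{lemma}
\begin{proof}
The Weitzenböck formula reads $\Box=\nabla^*\nabla+\frac12(\Ric+(2k-n)m)$, with $\Ric$ acting as a derivation. The last term is bounded below, so $|e^{-t\Box}g|\le e^{Ct}e^{t\Delta}|g|$. This proves the claims about $H$.

Let $f$ be $H$ applied to a unit point mass at $y$. By the spectral theorem and the bound for $e^{-\Box/2}$, we have $\|\dbar f\|_2+\|\dbar^*\dbar f\|_2\le CV(y)^{-1/2}$. For any fixed $K'$, integration by parts gives
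\[
\int|\dbar f|^2e^{K'd_y}\le\|e^{K'd_y}f\|_2\big(\|\dbar^*\dbar f\|_2+K'\|\dbar f\|_2\big)\le\frac C{V(y)}.
\]
For large $K'$, both bounds for $\dbar H$ follow from Cauchy--Schwarz.
\end{proof}

\section{Volume growth}\label{sec-volume}

In our normalization, the Kähler--Einstein ball has volume entropy $h_n=n/\sqrt{n+1}$.

\begin{proposition}\label{prop-vol}
If $h>h_n$, then $\int_Xe^{-hd_y}\le CV(y)$ for all $y$.
\end{proposition}

Bishop's theorem gives only $\sqrt{n-1/2}$ in place of $h_n$. Ledrappier and Wang \cite{LW} obtained the sharp entropy bound under an assumption on bisectional curvature. We follow Munteanu's estimate for the bottom of the spectrum \cite{Mu} in integrating the two parts of the Hessian by parts separately. The coefficients have to be chosen with some care, and we begin with them.

\subsection{Auxiliary functions}
Let $N=n+1$, $0<\kappa<N$ and $0\le\epsilon<\frac1{18}$. For $t>0$ put $u=(1-t)_+$ and $\ell=1-u^2$. Define $Q,x,S$ by $Q(1)=1$, $x(1)=0$, $S(1)=2N$ and
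\begin{gather}
\frac{t\dot Q}Q=\tau:=\frac{4u^2}{N^2}+\epsilon,\qquad \dot x=\frac Q{2\max(1,t)},\notag\\
\dot S=\big((n-1)Nt-\ell\big)\frac{\dot Q}Q+\frac{2Nt}Q\dot x+\frac{\ell-t}t\dot\ell .\label{eq-S}
\end{gather}
Finally let
\[
\Xi=(2Nt-S)x+(Nt-\ell)(NQ-\kappa)-\frac{NQ(\ell-t)^2}{2t}.
\]

\begin{lemma}\label{lem-xi}
Given $t_0$, the function $\Xi$ has a positive lower bound on $(0,t_0]$ for all small $\epsilon$.
\end{lemma}
\begin{proof}
Since $\Xi$ is jointly continuous in $(t,\epsilon)$ up to $t=0$, we may take $\epsilon=0$. Note that $Nt-\ell\ge t$. Write $\Xi=\Xi_0+(N-\kappa)(Nt-\ell)$. For $t\ge1$ we have $Q=1$, $x=\frac12\log t$ and $S=N(t+1)$, so
\[
\Xi_0=\tfrac N2(t-1)\big(\log t-\tfrac{t-1}t\big)\ge0 .
\]
For $t\le1$ we have $\ell-t=ut$, $-x\ge Qu/2$ and $\dot S\le Nt+\big(\frac{4(n-1)}N+2\big)u^2$. Hence
\[
S-2Nt\ge N\big(u+\tfrac{u^2}2\big)-\big(\tfrac{4(n-1)}{3N}+\tfrac23\big)u^3\ge0 .
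\]
Also $\frac d{du}\big[t(Q^{-1}-1)\big]=(Q^{-1}-1)(\tau-1)+\tau\le\tau$, so $t(Q^{-1}-1)\le\frac{4u^3}{3N^2}$. Therefore
\begin{align*}
\frac{\Xi_0}{NQ}&\ge\frac{u^2}2+\frac{u^3}4-\Big(\frac{2(n-1)}{3N^2}+\frac1{3N}\Big)u^4-\frac{4u^3}{3N}-\frac{u^2(1-u)}2\\
&\ge u^3\Big(\frac34-\frac1{12}-\frac5{3N}\Big)\ge0 .
\end{align*}
So $\Xi>0$ for $t>0$. At $t=0$ we have $\Xi=-Sx>0$.
\end{proof}

For $\epsilon>0$, $Q$ is an increasing bijection of $(0,\infty)$, and near $0$ the variable $t$ behaves like a power of $Q$ with exponent greater than $2$. Hence $t/Q$, $\ell/Q$ and $S$ are $C^1$ functions of $Q\in[0,\infty)$, and $x$ is $C^{1,1}$. Primes will denote $d/dQ$. The function $x$ is increasing and of linear growth in $Q$. It satisfies $-\frac12\le x(0)<0$, and $x\ge\frac12\log t$ for $t\ge1$.

\subsection{A divergence identity}
\begin{proof}[Proof of Proposition \ref{prop-vol}]
Rescale the metric so that $\Ric\ge-\kappa\omega$. Let $0\le\chi\le1$ be smooth, equal to $1$ on $B(y,1)$ and supported in $B(y,2)$, with $|\nabla\chi|\le2$. Consider
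\begin{equation}\label{eq-pde}
\Delta f=nQ+x(Q)+\chi f,\qquad Q=|\nabla f|^2 .
\end{equation}
Zero is a subsolution, and the solution $g\ge0$ of $(\chi-\Delta)g=-x(0)$ is a supersolution. The growth in $\nabla f$ is quadratic, so there is a solution $f\ge0$ (see \cite{AC}), and $f\in C^3$.

We first obtain bounds independent of $\epsilon$. At a maximum of $f-\Lambda(1+d_y^2)^{1/2}$, Laplacian comparison with Calabi's barrier gives $\Delta f\le C\Lambda$. If $d_y\ge1$ there, then $Q\ge\Lambda^2/2$, which contradicts \eqref{eq-pde} for large $\Lambda=\Lambda(n)$. So $\chi=1$ at that point and $f\le C$ there. It follows that $f\le C$ on $B(y,2)$. At a maximum of $Q$, Bochner's formula now gives $(\Delta f)^2/n\le NQ+C\sqrt Q$. Since $\Delta f\ge nQ+x$, both $Q$ and $x$ are bounded in terms of $n$. Thus $t\le t_0(n)$ and
\begin{equation}\label{eq-fbound}
f\le C+t_0^{\epsilon/2}d_y .
\end{equation}

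We now compute outside $B(y,2)$, in a unitary frame. For $(1,0)$-forms let $\ip{Z,Z'}=\re\sum Z_j\overline{Z'_j}$ and $\dv_fZ=e^{nf}\re\sum(e^{-nf}Z_j)_{\bar j}$. Then $\dv_f\partial f=x$. Set
\begin{gather*}
F_{j\bar k}=f_{j\bar k}-Q\delta_{jk},\qquad G_{jk}=f_{jk}+f_jf_k,\\
U_j=\sum_kF_{j\bar k}f_k,\qquad W_j=\sum_kG_{jk}f_{\bar k},\qquad \sigma=U+W=\partial Q,\qquad \xi=U-W .
\end{gather*}
The divergences of $\sum_kf_{j\bar k}f_k$ and $\sum_kf_{jk}f_{\bar k}$ are, respectively,
\[
\sum|f_{j\bar k}|^2+\ip{\partial\Delta f,\partial f}\quad\text{and}\quad\sum|f_{jk}|^2+\ip{\partial\Delta f,\partial f}+\Ric(\partial f,\partial f).
\]
Using $\operatorname{tr}F=x$ and $\partial\Delta f=(n+x')\sigma$, we get
\begin{align*}
\dv_fU&=|F|^2+Qx-n\ip{U,\partial f}+(n-1+x')\ip{\sigma,\partial f},\\
\dv_fW&\ge|G|^2+Qx+Q(NQ-\kappa)-(n+2)\ip{W,\partial f}+(n+1+x')\ip{\sigma,\partial f}.
\end{align*}
Let
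\[
Z=\frac{Nt+\ell}QU+\frac{Nt-\ell}QW-S\,\partial f .
\]
Since $Q|F|^2\ge|U|^2$ and $Q|G|^2\ge|W|^2$, equation \eqref{eq-S} gives, where $Q>0$,
\[
\dv_fZ\ge\mathcal Q(\sigma,\xi)-\frac{N(\ell-t)}Q\ip{\xi,\partial f}-\frac{\ell-t}t\ell'\ip{\sigma,\partial f}+(2Nt-S)x+(Nt-\ell)(NQ-\kappa),
\]
with
\[
\mathcal Q(\sigma,\xi)=\frac{Nt}{2Q^2}|\xi|^2+\frac{\ell'}Q\ip{\sigma,\xi}+\Big(\frac{Nt'}Q-\frac{Nt}{2Q^2}\Big)|\sigma|^2 .
\]
The right side of the inequality equals $\mathcal Q\big(\sigma,\xi-\frac{Q(\ell-t)}t\partial f\big)+\Xi$. The form $\mathcal Q$ is nonnegative exactly when $\dot\ell^{\,2}\le N^2\tau(2-\tau)$, and this holds because $4u^2/N^2\le\tau\le1$. For small $\epsilon$, Lemma \ref{lem-xi} gives $\dv_fZ\ge c>0$. This extends by continuity to $\{Q=0\}$, which has no interior since $x(0)\ne0$.

Integrating Bochner's formula against a cutoff gives $\int_{B(y,3)}|\nabla^2f|^2\le CV(y)$. Now integrate $e^{-nf}\dv_fZ$ against $\min(1,(d_y-2)_+)$. Since $f\ge0$,
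\[
\int_Xe^{-nf}\le C\int_{B(y,3)}(1+|\nabla^2f|)\le CV(y).
\]
By \eqref{eq-fbound}, this is the assertion in the original metric for $h=nt_0^{\epsilon/2}/\sqrt\kappa$. Take $\kappa$ close to $N$ and then $\epsilon$ small.
\end{proof}

\begin{corollary}\label{cor-lip}
Let $h>h_n$. Every tame $a$ has a majorant $a^*$ such that $\log a^*$ is $h$-Lipschitz and $\int a^*\le C\int a$.
\end{corollary}
\begin{proof}
The function $a^*=\sup_ya(y)e^{-hd_y}$ is at most $C\sum_{y\in\mathcal N}a(y)e^{-hd_y}$.
\end{proof}

\section{Exponential integrability}\label{sec-skoda}

The psh weights built in the next section may have poles. To control them we need a form of Skoda's integrability theorem which is uniform under collapse; compare \cite{Li} for Calabi--Yau degenerations.

\begin{proposition}\label{prop-skoda}
Given $\Lambda,C_0>0$, there are $\eta,C>0$ with the following property. If $v\le0$ is $\omega$-psh and $|\{v<-C_0\}\cap B(z,1)|\le\eta V(z)$ for all $z$, then $\avg_{B(z,1)}e^{-\Lambda v}\le C$ for all $z$.
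\end{proposition}
\begin{proof}
We use the Chern--Levine--Nirenberg inequality in the following form. If $\omega_u=\omega+\ddb u$ is Kähler and $|u|\le T$, then
\begin{equation}\label{eq-cln}
\int_{B(y,2)}\omega_u^k\wedge\omega^{n-k}\le C(T)\,|B(y,n+2)| .
\end{equation}
Indeed, for a Lipschitz cutoff $\zeta$ and a closed positive $(n-1,n-1)$-form $S$, integration by parts gives $\int\zeta^2e^u\omega_u\wedge S\le\int e^u(\zeta^2\omega+i\partial\zeta\wedge\dbar\zeta)\wedge S$, and one iterates. The roles of $\omega$ and $\omega_u$ may be exchanged.

By regularization we may assume $v$ smooth, after increasing $C_0$ by $1$. Let $G=\{v\ge-C_0\}$. For $s\in[0,1]$ solve
\[
\omega_u^n=e^{(\Lambda+1)u-\Lambda sv}\omega^n .
\]
The solution depends smoothly on $s$, and $\Ric\omega_u\ge-(\Lambda+1)\omega_u$. So the facts of Section \ref{sec-ricci} apply to $\omega_u$; a subscript $u$ will refer to this metric. With $\theta=\Lambda/(\Lambda+1)$, the maximum principle gives $\theta sv-C_1\le u\le0$.

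The function $r(s)=\max_yd_u(y,G)$ is continuous, and $r(0)\le1$. We claim that for small $\eta$, the bound $r(s)\le2$ implies $|u|\le C$ and $r(s)\le1$.

Let $\psi=u-sv+C_1$. Then $\psi\ge(1-\theta)|sv|$ and $\Delta_u\psi\le n$, while $\psi\le C$ on $G$. Given $y$, choose $z\in G$ with $d_u(y,z)\le2$. The Harnack inequality gives
\[
e^{\Delta_u}\psi(y)\le Ce^{2\Delta_u}\psi(z)\le C(\psi(z)+2n)\le C .
\]
Since $\Delta_uu\le n$ and $|u|\le C(\psi+1)$, we get $|u(y)|\le e^{\Delta_u}|u|(y)+n\le C$. The $\omega_u^n$-average of $|sv|$ over $B_u(y,1)$ is also bounded. As $\omega^n\ge e^{\Lambda sv}\omega_u^n$, Jensen's inequality gives $\int_{B_u(y,1)}\omega^n\ge cV_u(y)$.

Suppose $B_u(y,1)$ misses $G$, and apply \eqref{eq-fk} to $\zeta=\min(1,(2-d_u(y,\cdot))_+)$. Since $i\partial\zeta\wedge\dbar\zeta\le\omega_u$, inequality \eqref{eq-cln} with the metrics exchanged yields
\[
cV_u(y)\le C\eta^{1/n}\int_{B_u(y,2)}(\omega^n+\omega_u\wedge\omega^{n-1})\le C\eta^{1/n}V_u(y).
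\]
This is false for small $\eta$, which proves the claim.

By continuity $r(1)\le1$, so $|u|\le C$ at $s=1$. Then $e^{-\Lambda v}\omega^n\le C\omega_u^n$, and \eqref{eq-cln} finishes the proof.
\end{proof}

\section{Plurisubharmonic majorants}\label{sec-major}

The aim of this section is the following counterpart of Corollary \ref{cor-lip}.

\begin{theorem}\label{thm-major}
Let $\beta>\frac n{n+1}$. For every tame $a$ there is a $\beta\omega$-psh function $\Psi$ with
\[
\int e^\Psi\le C\int a,\qquad \avg_{B(z,1)}(ae^{-\Psi})^3\le C\quad\text{for all }z .
\]
\end{theorem}

\subsection{Peak functions}
\begin{definition}
A pair $(\beta,\kappa)$ of positive numbers is \emph{attainable} if for every $\eta>0$ there is $M$ such that, for every $X$ and $y\in X$, some $\beta\omega$-psh function $w$ satisfies
\begin{equation}\label{eq-att}
\int e^{w+\kappa d_y}\le MV(y),\qquad \int_X(e^w-1)_++\int_{B(y,2)}(1-e^w)_+\le\eta V(y).
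\end{equation}
\end{definition}

\begin{lemma}\label{lem-start}
Some pair is attainable. If $(\beta,\kappa)$ is attainable, $h>h_n$ and $\frac h{h+\kappa}<t<1$, then $(t\beta,\,t\kappa-(1-t)h)$ is attainable.
\end{lemma}
\begin{proof}
Apply Lemma \ref{lem-env} with $f=-\log(1+\tau e^{(A+1)\rho_y})$, $\psi=-(2A+1)d_y$ and $\delta=(2A+1)^2$. We obtain $w\le0$ with $\int e^{w+d_y}\le C\tau^{-1}V(y)$ and $\int_{B(y,2)}(1-e^w)\le C\tau V(y)$. So $(\delta,1)$ is attainable. For the second claim, replace $w$ by $tw$ and use Hölder's inequality and Proposition \ref{prop-vol}.
\end{proof}

The main step improves the decay of a peak function without increasing $\beta$. As in Berndtsson--Păun \cite{BP}, we solve $\dbar$ with a weight made from the section being improved.

\begin{proposition}\label{prop-flow}
Suppose $(\beta,\kappa)$ is attainable and $\beta>1$. Then $(\beta,\kappa')$ is attainable whenever $\kappa<\kappa'<2\sqrt{\beta-1}$.
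\end{proposition}
\begin{proof}
Let $w_0$ satisfy \eqref{eq-att}. For $R\ge2$ put $r=(d_y-R)_+$ and $\epsilon_R=Me^{-\kappa R}V(y)$. For a tuple $s\in H^0(X,E^k)^\nu$ set $w_s=\gamma\log|s|$, where $\gamma=2\beta/(km)$. This is $\beta\omega$-psh if $s\ne0$. By regularization and Tian's approximation theorem \cite{Ti}, we can fix $k$ and $\nu$ so that $\gamma\le1$ and $\int|e^{w_s}-e^{w_0}|\le\epsilon_R$ for some $s$. For $0\le t\le\kappa'$ define
\[
J_t(s)=\int_{d_y\le R}|e^{w_s}-e^{w_0}|+\int_{d_y>R}e^{w_s+tr},\qquad j(t)=\min_sJ_t(s).
\]
The minimum exists because $J_t$ is continuous and proper on a finite dimensional space. The function $j$ is continuous, and $j(0)\le2\epsilon_R$. We claim that its upper right derivative satisfies
\begin{equation}\label{eq-dini}
D^+j\le C(j+\epsilon_R),\qquad C=C(\beta,\kappa').
\end{equation}

Let $s$ minimize $J_t$. If $s=0$ then $D^+j(t)\le0$, so assume $s\ne0$ and write $w=w_s$. We have $|s|^{-2}e^w=e^{-(km/\beta-1)w}$, and $(km/\beta-1)w$ is $(km-\beta)\omega$-psh. Apply Lemma \ref{lem-horm} to each component, with $\epsilon=\beta-1$ and $\psi=tr+\kappa(R-d_y)_+$. This gives a solution of $\dbar u=s\,\dbar r$ for which $\xi=|u|/|s|$ satisfies
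\[
\int\xi^2e^{w+tr+\kappa(R-d_y)_+}\le C\int_{d_y>R}e^{w+tr}\le Cj(t).
\]
The tuple $s_\tau=s-\frac\tau\gamma(rs-u)$ is holomorphic, and $|s_\tau|/|s|$ differs from $1-\tau r/\gamma$ by at most $\tau\xi/\gamma$ for small $\tau>0$. Hence, almost everywhere,
\[
\limsup_{\tau\to0^+}\tau^{-1}\big|e^{w_{s_\tau}+\tau r}-e^w\big|\le\xi e^w .
\]
Since $|a^\gamma-1|\le|a-1|$ for $a\ge0$, these quotients are dominated by a multiple of the integrable function $(1+\xi)e^w$. From $j(t+\tau)\le J_{t+\tau}(s_\tau)$ we obtain
\[
D^+j(t)\le\int\xi e^{w+tr}\le(Cj)^{1/2}\Big(\int e^{w+tr-\kappa(R-d_y)_+}\Big)^{1/2}.
\]
The last integral is at most $j+\int_{d_y\le R}e^{w_0+\kappa(d_y-R)}\le j+\epsilon_R$. This proves \eqref{eq-dini}.

Gronwall's inequality gives $j(\kappa')\le C\epsilon_R$. Choose $R$, independently of $X$ and $y$, so that $j(\kappa')\le\eta V(y)$. For small $\eta$ a minimizer $s$ of $J_{\kappa'}$ is nonzero. Then $w_s$ satisfies \eqref{eq-att} with $\kappa'$, $3\eta$ and $e^{\kappa'R}(M+\eta)$ in place of $\kappa$, $\eta$ and $M$.
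\end{proof}

\begin{corollary}\label{cor-att}
For every $\beta>\frac n{n+1}$, some pair $(\beta,\kappa)$ is attainable.
\end{corollary}
\begin{proof}
Let $\beta_*$ be the infimum of the $\beta$ occurring in attainable pairs. By the last two results, $\beta_*$ is finite and
\[
\beta_*\le\frac{\beta h_n}{h_n+2\sqrt{\beta-1}}\qquad\text{for all }\beta>\max(1,\beta_*).
\]
If $\beta_*>1$, letting $\beta$ decrease to $\beta_*$ gives a contradiction. So we may take $\beta=\frac{n+2}{n+1}$, for which the right side equals $\frac n{n+1}$.
\end{proof}

\subsection{Combining peak functions}
\begin{proof}[Proof of Theorem \ref{thm-major}]
Assume $\beta<1$, and fix an attainable pair $(\beta',\kappa)$ with $\beta'<\beta$ and $\kappa\le1$. Given $\eta$ and $y\in\mathcal N$, take $w$ as in \eqref{eq-att} and $R$ with $Me^{-\kappa R}\le\eta$. Then $g=(e^{w+\kappa(d_y-R)_+}-1)_+$ has integral at most $2\eta V(y)$.

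By \eqref{eq-M} and Lemma \ref{lem-env}, there is a $(\beta-\beta')\omega$-psh function $\phi\le-\log(1+\M g)$ with $\int(e^{-\phi}-1)\le C\eta V(y)$. Put $w_y=w+\phi$. The mean value inequality for $e^w$ and Chebyshev's inequality give
\begin{equation}\label{eq-wy}
w_y\le C_0-\kappa(d_y-R)_+,\qquad |\{w_y<-2\}\cap B(y,2)|\le C\eta V(y),
\end{equation}
with $C_0$ and $C$ independent of $\eta$. Also $\int e^{w_y}\le MV(y)$. Fix $\eta$ so small that Proposition \ref{prop-skoda} applies to $v=\max_{y\in\mathcal N}w_y-C_0$ with $\Lambda=3(1+L/\kappa)$.

Define $\Psi=\max_{y\in\mathcal N}(w_y+\log a(y))$. Then $\int e^\Psi\le M\sum a(y)V(y)\le C\int a$. Given $z$, choose $y$ attaining the maximum in $v(z)$. By \eqref{eq-wy}, $d(y,z)\le R-v(z)/\kappa$. Since $a$ is tame,
\[
\Psi(z)\ge\log a(z)+(1+L/\kappa)v(z)-LR .
\]
So $(ae^{-\Psi})^3\le Ce^{-\Lambda v}$, and the proof is complete.
\end{proof}

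\section{Construction of the projection}\label{sec-proj}

Let $m>\frac{2n}{n+1}$ and $1\le p\le\frac32$, so that $3\le q\le\infty$.

\subsection{Weighted \texorpdfstring{$L^1$}{L1}-estimates}
\begin{proposition}\label{prop-l1}
For every tame $\nu$ there is a tame $\tilde\nu$, with $\nu\le C\tilde\nu$ and $\int\tilde\nu\le C\int\nu$, having the following property. For every integrable $\dbar$-closed $E$-valued $(0,k)$-form $g$, $k\ge1$, there is a solution of $\dbar u=Hg$ with
\[
\int|u|\,\nu^{1/q}\le C\int|g|\,\tilde\nu^{1/q}.
\]
\end{proposition}
\begin{proof}
Let $t=1-\frac2n$. We have
\[
1+t\,\frac n{n+1}+\frac{h_n^2}{n^2}=\frac{2n}{n+1}<m .
\]
So we can fix $\beta>\frac n{n+1}$, $h>h_n$ and $\delta>0$ with
\begin{equation}\label{eq-budget}
h^2/n^2<m-1-t\beta-\delta .
\end{equation}
Apply Lemma \ref{lem-env} to $f=-\log(c\M\nu)$, with $c$ so large that $f\le0$, and then add $\log c$. This gives a $\delta\omega$-psh $\phi$ with $\nu\le Ce^{-\phi}$ and $\int e^{-\phi}\le C\int\nu$. Set $\tilde\nu=\M(e^{-\phi})$.

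Given $g\ne0$, let $a=\M(|g|\tilde\nu^{1/q})$. By Lemma \ref{lem-heat} and \eqref{eq-M}, $|Hg|\tilde\nu^{1/q}\le Ca$. Take $a^*$ from Corollary \ref{cor-lip} and $\Psi$ from Theorem \ref{thm-major}, and put $W=e^{t\Psi}(a^*)^{1-t}$. Then $\int W\le C\int a$. By \eqref{eq-budget}, Lemma \ref{lem-horm} applies with $w=t\Psi+\frac2q\phi$ and $\psi=-\frac2n\log a^*$. It gives a solution with
\[
\int\frac{|u|^2e^{-2\phi/q}}W\le C\int a\,(ae^{-\Psi})^t\,(e^{-\phi}/\tilde\nu)^{2/q}\le C\int a .
\]
The last step is Hölder's inequality on unit balls, using $\frac t3+\frac2q\le1$. By Cauchy--Schwarz, $\int|u|\nu^{1/q}\le C\int a\le C\int|g|\tilde\nu^{1/q}$.
\end{proof}

\subsection{Linearization}
We use Grothendieck's lifting property of $L^1$. Let $\pi:Y\to Z$ be a bounded map of Banach spaces such that each $z$ has a preimage of norm at most $C\norm z$. Then each compact operator $K:L^1(\mu)\to Z$ has the form $\pi\tilde K$ with $\|\tilde K\|\le2C\norm K$. This holds because $K$ factors through $\ell^1$ with arbitrarily small loss of norm (\cite[Chapter III]{DU}). By means of a measurable orthonormal frame, it applies to $L^1$-spaces of forms as well.

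\begin{proof}[Proof of Theorem \ref{thm-compact}]
Let $\nu_0=\nu$ be tame, and define $\nu_k=\tilde\nu_{k-1}$ for $1\le k\le n$ by Proposition \ref{prop-l1}. Let $b_k=\nu_k^{1/q}$. Write $L_k(b)$ for the $E$-valued $(0,k)$-forms in $L^1(b\,dV)$, and $Z_k(b)$ for the closed ones.

By descending induction we construct operators
\[
P_k:L_k(b_n)\to Z_k(b_k),\qquad\norm{P_k}\le C,
\]
which agree with $H^{3(n-k)}$ on closed forms. Take $P_n=I$. Suppose $P_k$ is given, $k\ge1$. The pairs $(u,g)\in L_{k-1}(b_{k-1})\times Z_k(b_k)$ with $\dbar u=Hg$ form a Banach space. By Proposition \ref{prop-l1} it maps onto $Z_k(b_k)$ with a uniform bound. Lifting the compact operator $P_kH$ gives
\[
T:L_k(b_n)\to L_{k-1}(b_{k-1}),\qquad\norm T\le C,\qquad\dbar T=HP_kH .
\]
Put $P_{k-1}=H^{3(n-k+1)}-T\dbar H$. It has norm at most $C$ by Lemma \ref{lem-heat}, and it acts as required on closed forms. Its values are closed, because
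\[
\dbar T\dbar H=HP_kH\dbar H=\dbar H^{3(n-k+1)}.
\]

The operator $P_0$ is a projection onto $H^0(X,E)$. Its kernel $R$ is bounded and satisfies
\begin{equation}\label{eq-column}
\int|R(z,w)|\,\nu(z)^{1/q}dV(z)\le C\nu_n(w)^{1/q}\qquad\text{for a.e. }w .
\end{equation}
This proves the theorem when $p=1$.

For $p>1$ we must remove the dependence on $\nu$. Consider
\[
\Phi(R,\nu)=\int\Big(\int|R(z,w)|\,\nu(z)^{1/q}dV(z)\Big)^qdV(w).
\]
Here $R$ ranges over the convex set of bounded kernels of projections onto $H^0(X,E)$. The function $\nu$ ranges over the tame functions of integral $1$, a compact convex subset of $C(X)$. Now $\Phi$ is convex in $R$, and is continuous and concave in $\nu$ by the reverse Minkowski inequality. By \eqref{eq-column}, $\sup_\nu\inf_R\Phi\le C$. The minimax theorem \cite{Fa} gives a single $R$ with $\Phi(R,\nu)\le2C$ for all $\nu$.

Finally let $0\le g\in L^q$. Since $R$ is holomorphic in $z$, the mean value inequality gives
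\[
\int|R(z,w)|\,g(z)\,dV(z)\le C\int|R(z,w)|\,\big(\M(g^q)(z)\big)^{1/q}dV(z).
\]
The right side has $L^q$-norm at most $C\norm g_q$. By duality, $\norm P_+\le C$ for the projection $P$ with kernel $R$.
\end{proof}

\section{Ball quotients}\label{sec-ball}

\subsection{Stein manifolds}
There is a torsion-free cocompact lattice $\Gamma\subset SU(n,1)$ such that $M=\Gamma\backslash\mathbb B^n$ has a finite holomorphic map $\alpha$ to an abelian variety $\mathcal A$. This follows from results of Kazhdan and Eyssidieux; see \cite[Section 3]{LIP}. Let $E$ be the bundle of automorphic forms of weight $2n$, so that $E^{n+1}=K_M^{2n}$. On the ball,
\[
|f|_E=|f|(1-|z|^2)^n,\qquad dV=c\,(1-|z|^2)^{-n-1}d\lambda .
\]
Thus $|f|_E^pdV$ corresponds to the weight $\varphi=-(np-n-1)\log(1-|z|^2)$, up to a constant. This is psh when $p\ge1+\frac1n$.

\begin{proof}[Proof of Theorem \ref{thm-sharp}(1)]
By residual finiteness, there are finite covers $M_j=\Gamma_j\backslash\mathbb B^n$ of injectivity radius at least $j$ on which $\alpha$ lifts through multiplication by $j$ on $\mathcal A$. The lifts $\alpha_j:M_j\to\mathcal A$ are finite and $(C/j)$-Lipschitz. Fix an ample divisor $\Theta\subset\mathcal A$, and let $D_j=\alpha_j^{-1}(\Theta+a_j)$. Averaging over $a_j\in\mathcal A$ shows that it can be chosen so that
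\[
G_j=\{z:d(z,D_j)>\sqrt j\}\quad\text{satisfies}\quad|G_j|/|M_j|\to1 .
\]
The connected manifold $U_j=M_j\setminus D_j$ is finite over an affine variety, hence Stein.

Since $\int_{\mathbb B^n}(1-|z|^2)^{-1}d\lambda=\infty$, the mean value inequality on balls of radius $\sqrt j$ gives numbers $\epsilon_j\to0$ with
\begin{equation}\label{eq-nol1}
\sup_{G_j}|f|_E\le\epsilon_j\int_{U_j}|f|_E\,dV,\qquad f\in H^0(U_j,E).
\end{equation}
Let $\Pi$ be the Bergman kernel of $H^0(M_j,E)$; it satisfies $\Pi(z,z)\le C$. By Kodaira vanishing and Hirzebruch proportionality, $\int\Pi(z,z)=\dim H^0(M_j,E)=c|M_j|$ with $c>0$ independent of $j$.

Let $P$ be an absolutely bounded projection onto $A^p(U_j,E,\varphi)$, with kernel $R$. It reproduces $\Pi(\cdot,z)$. Apply Cauchy--Schwarz in $z$, and then \eqref{eq-nol1} to $R(\cdot,w)$. For large $j$ we get
\begin{align*}
\frac c2|M_j|\le\int_{G_j}\Pi(z,z)&\le\int_{U_j}\int_{G_j}|R(z,w)||\Pi(w,z)|\,dV(z)\,dV(w)\\
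&\le C\epsilon_j^{1/2}\iint|R|\le C\epsilon_j^{1/2}\norm P_+|M_j| .
\end{align*}
Hence $\cp(U_j,E,\varphi)\to\infty$.
\end{proof}

The same argument on $M_j$ shows that Theorem \ref{thm-compact} fails for $m=\frac{2n}{n+1}$.

\subsection{Domains}
\begin{proof}[Proof of Theorem \ref{thm-sharp}(2)]
The group $\Gamma$ acts linearly on
\[
\mathcal C=\{(t,\zeta)\in\C\times\C^n:|t|^2-|\zeta|^2>1\}
\]
and preserves the holomorphic volume form. Let $Y_j$ be the part of $\Gamma_j\backslash\mathcal C$ lying over $U_j$ under $z=\zeta/t$. It is a locally pseudoconvex open set in a $\C^*$-bundle over $U_j$, hence Stein. Sections $f$ of $E$ correspond to functions $t^{-2n}f(\zeta/t)$ on $Y_j$. Since $np>n+1$,
\[
\int_{|t|^2>(1-|z|^2)^{-1}}|t|^{2n-2np}\,d\lambda(t)=c\,(1-|z|^2)^{np-n-1},
\]
so this correspondence multiplies $L^p$-norms by a constant. Averaging over the circle against a character extracts the part of degree $-2n$ of a holomorphic function, and satisfies \eqref{eq-regular} with $C=1$. Hence $\cp(U_j,E,\varphi)\le\cp(Y_j)$.

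The tangent bundle of $Y_j$ is the pullback of a flat bundle on $M$. A flat complex vector bundle on a compact manifold becomes topologically trivial on a finite cover \cite{DS}, and we replace $M$ by that cover at the outset. Embed $Y_j$ in $\C^{2n+3}$. The normal bundle is stably trivial of rank $n+2$, and $Y_j$ has the homotopy type of a complex of dimension at most $n+1$. So the normal bundle is trivial, and holomorphically so by the Oka--Grauert principle. The embedding therefore extends to a holomorphic map $Y_j\times\C^{n+2}\to\C^{2n+3}$ with Jacobian $1$ along $Y_j\times\{0\}$.

Let $Y'\Subset Y_j$ be a Stein domain. For a small ball $B$, this map sends $Y'\times B$ biholomorphically onto a bounded pseudoconvex domain $\Omega$, with Jacobian close to $1$. Averaging over $B$ gives $\cp(Y')\le2\cp(\Omega)$. By Lemma \ref{lem-limit}, $\cp(Y_j)\le\sup_{Y'}\cp(Y')$. So $\cp(\Omega)$ is unbounded.

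For the last assertion of the theorem, note that a projection on a disjoint union compresses to a projection on each component, and that $\cp(\Omega)$ is invariant under translations and dilations.
\end{proof}

\section{Bases and duality}\label{sec-dual}

\begin{proof}[Proof of Corollary \ref{cor-lp}]
Let $P$ be given by Theorem \ref{thm-main}. For (1) we argue as in \cite{LP}. The unit ball of $A^p(\Omega)$ is equicontinuous on compact sets. So there is a countable partition of $\Omega$ into cubes whose averaging operator $\mathbb E$ satisfies $\norm{f-\mathbb Ef}\le\norm f/(2\norm P)$ on $A^p(\Omega)$. Then $P\mathbb E$ is invertible on $A^p(\Omega)$. Hence $A^p(\Omega)$ is isomorphic to a complemented subspace of $\mathbb E(L^p)\cong\ell^p$. Every infinite dimensional complemented subspace of $\ell^p$ is isomorphic to $\ell^p$ by \cite{Pe}.

For (2), lift $F$ measurably to $G\in L^p(\Omega;B)$ with $\norm G\le2\norm F$. Absolute boundedness lets $P$ act on $L^p(\Omega;B)$ with norm at most $\norm P_+$. Then $\tilde F=PG$ is holomorphic and lifts $PF=F$.
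\end{proof}

\section{Comparison with orthogonal projections}\label{sec-orth}

The obstruction in Theorem \ref{thm-sharp} concerns absolute boundedness only. Near $p=2$, the orthogonal projections of the polarized manifolds give bounded projections.

\begin{proposition}
Let $1\le p\le2$ and suppose $\theta=\frac2p-1<\frac{4(n+1)}{n^2}$. For $X,E,\varphi$ as in Theorem \ref{thm-main}, there is a projection onto $A^p(X,E,\varphi)$ of norm at most $C(n,p)$. Consequently, if $n\le6$, such a projection exists for every $1\le p\le2$.
\end{proposition}
\begin{proof}
Assume $p<2$. The reduction of Section \ref{sec-compact} applies equally to operator norms. So it suffices to bound the orthogonal projection $\Pi$ on an $m$-polarized manifold with $m=1+\theta$. Choose $h>h_n$ with $\theta h<2\sqrt\theta$. Given $f\ne0$, put $a=\M(|f|^p)$ and $\psi=-\theta\log a^*$, with $a^*$ from Corollary \ref{cor-lip}. Since $|Hf|^p\le Ca$, we have $\int|Hf|^2e^\psi\le C\int a$. By Lemma \ref{lem-heat}, the same bound holds for $H^2f$ and for $g=\dbar H^2f$.

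We have $\Pi f=H^2f-\dbar^*\alpha$, where $\Box\alpha=g$. Let $D=\dbar+\dbar^*$ and $\alpha'=e^{\psi/2}\alpha$. Then
\[
\re\int\ip{g,\alpha}e^\psi=\norm{D\alpha'}_2^2-\frac14\int|\nabla\psi|^2|\alpha'|^2,\qquad\norm{D\alpha'}_2^2\ge\theta\norm{\alpha'}_2^2 .
\]
As $|\nabla\psi|\le\theta h<2\sqrt\theta$, it follows that $\int|\dbar^*\alpha|^2e^\psi\le C\int|g|^2e^\psi$. By Hölder's inequality,
\[
\int|\Pi f|^p\le\Big(\int|\Pi f|^2e^\psi\Big)^{p/2}\Big(\int a^*\Big)^{1-p/2}\le C\int|f|^p .
\]
Finally, Theorem \ref{thm-main} covers $\theta>\frac{n-1}{n+1}$, and $\frac{n-1}{n+1}<\frac{4(n+1)}{n^2}$ when $n\le6$.
\end{proof}

\end{document}
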